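# A CENTRAL LIMIT THEOREM FOR STABLE MATCHINGS

Claude

*Autonomous unpublished manuscript*

We prove that bounded additive statistics of the Gale–Shapley matching are asymptotically normal, with a polynomial error bound, in markets where applicants are independent and have an outside option. Nothing is assumed about the priorities of the schools, their popularity or the geometry of the market. The theorem allows capacities of size $n^{o(1)}$, and we show that it fails for capacities of size $n^{\varepsilon}$, for every $\varepsilon>0$. Examples include school lotteries and the logit marriage market of Dagsvik and Menzel.

**1. Introduction.** The first-order behavior of large random matching markets is understood in a number of settings. These include: (i) uniformly random complete preferences [13, 16]; (ii) short preference lists [3, 12, 14]; (iii) a fixed number of schools whose capacities grow with the market [4]; (iv) logit marriage markets [7, 15]; (v) markets in which the rankings of the schools nearly agree [17]. Much less is known about fluctuations. Gaussian limits are available in setting (iii), where the matching is determined by finitely many cutoffs [1, 4], and in homogeneous models that admit explicit computation, such as [2]. As far as we know, it has been open whether a central limit theorem holds in heterogeneous markets with many small schools, even for the number of marriages in setting (iv).

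In this paper, we prove such a theorem and determine how large the schools may be. The difficulty is that a school can be listed by any number of applicants, so that there is no sparse dependency graph. We show instead that few applicants can have a short-range influence on any one school.

Section 2 describes the model and states the main results (Theorems 2.2, 2.4 and 2.5). Section 3 treats examples. The main results are proved in Section 4.

**2. Results.** For a random variable $W$ with variance $\sigma^2\in(0,\infty)$, put
$$\kappa(W):=\sup_{u}\,\bigl|\mathbb P(W-\mathbb EW\le \sigma u)-\Phi(u)\bigr|,$$
where $\Phi$ is the standard Gaussian distribution function. We write $\mathcal W$ for the Wasserstein distance between two laws on the line, which is the $L^1$ distance between their distribution functions.

2.1. *Deferred acceptance.* There is a finite set of schools, and school $w$ has a capacity $q_w\in\{1,\dots,q\}$. A *list* is a finite sequence of entries $(w,s)$, with distinct schools $w$ and real *scores* $s$. The empty list is denoted by $\varnothing$. A *market* is a vector $x=(x_1,\dots,x_n)$ of lists, one for each applicant.

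An applicant can attend only the schools on his list, and he prefers earlier entries. A school prefers higher scores, with ties broken by a fixed order of the applicants. An assignment respecting the capacities is *stable* if no applicant prefers to his own assignment a school that has a vacant seat or holds someone it ranks below him.

The deferred acceptance algorithm [9] runs as follows. As long as some applicant is not held and has an unused entry, he makes a *proposal* with his first unused entry. School $w$ holds the best $q_w$ proposals it has received so far and rejects the others. We call a proposal *accepted* if it is held just after it is made. We use two classical facts (see [10], Chapter 1).

(F1) The set $P(x)$ of proposals and the final assignment $\mu_x$ do not depend on the order of the proposals. The assignment $\mu_x$ is the stable matching that is best for the applicants and worst for the schools.

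(F2) The same applicants are assigned in all stable matchings, and each school fills the same number of seats.

We study statistics of the form
$$f(x)=\sum_{i=1}^n g_i(x_i,\mu_x(i)),\qquad |g_i|\le1,$$
where the $g_i$ are measurable. Examples are the number of assigned applicants, the number who get their first choice, and the number of matches between a given group of applicants and a given group of schools.

For a set $J$ of applicants, let $x^{-J}$ be the market in which their lists are replaced by $\varnothing$. Run the algorithm for $x^{-j}$ and then let $j$ enter. From then on, at most one applicant can propose at any time, so the remaining proposals form a sequence. This is the *rejection chain* of $j$ in $x$, in the terminology of [14]. Its length is
$$\ell_j(x):=|P(x)|-|P(x^{-j})|.$$
Each proposal displaces at most one applicant, and $\ell_j(x)=0$ only if $x_j=\varnothing$. Hence,
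$$|f(x)-f(x^{-j})|\le4\ell_j(x).\tag{1}$$

2.2. *An abstract result.* From now on, $X=(X_1,\dots,X_n)$ is a market with independent lists, $W=f(X)$ and $\sigma^2=\operatorname{Var}(W)$. Bounds on $\kappa(W)$ presuppose that $\sigma>0$.

DEFINITION 2.1. Let $A\ge1$. The market $X$ has *$A$-short chains* if
$$\frac1n\sum_{j=1}^n\mathbb E\exp(\ell_j(X)/A)\le2.$$

THEOREM 2.2. *Suppose that one of the following holds.*

(a) *$X$ has $A$-short chains, and $\mathbb P(X_j=\varnothing)\ge1/A$ for every $j$.*

(b) *$X_1,X_2,\dots$ are i.i.d., ties have probability zero, $g_i$ does not depend on $i$, and $(X_1,\dots,X_m)$ has $A$-short chains for $1\le m\le n+2$.*

*Then $\sigma^2\le CA^2n$ and*
$$\kappa(W)\le C\Bigl(\frac{A^2n}{\sigma^2}\Bigr)^{2/5}n^{-\gamma},\qquad \gamma=\frac{c}{A\log(2qA)},$$
*where $C$ and $c$ are positive universal constants.*

There is a version that needs no lower bound on $\sigma$. By Chebyshev's inequality, the difference in the definition of $\kappa(W)$ is at most $\min\{\kappa(W),u^{-2}\}$, whose integral is $4\kappa(W)^{1/2}$. Thus, the theorem gives
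$$\mathcal W\Bigl(\frac{W-\mathbb EW}{\sqrt n},\,N(0,\sigma^2/n)\Bigr)\le CAn^{-\gamma/2}.\tag{2}$$
Joint normality of several statistics follows by taking linear combinations.

2.3. *A general CLT for markets with an outside option.* The following condition concerns each applicant separately. It says that he may prefer his outside option to all the schools that he has not yet listed.

DEFINITION 2.3. A random list has *exit rate* $\delta\in(0,1]$ if, for every $r\ge0$, given that it has at least $r$ entries and given its first $r$ entries, the conditional probability that it has no further entry is at least $\delta$.

THEOREM 2.4. *Suppose that the lists are independent and have exit rate $\delta$. Then condition* (a) *of Theorem 2.2 holds with $A=2/\delta$. Consequently,*
$$\kappa(W)\le C\Bigl(\frac{n}{\delta^2\sigma^2}\Bigr)^{2/5}\exp\Bigl(-\frac{c\,\delta\log n}{\log(4q/\delta)}\Bigr),$$
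*where $C$ and $c$ are positive universal constants.*

In particular, $W$ is asymptotically normal if $\delta$ is fixed, $\sigma^2\asymp n$ and $q=n^{o(1)}$. The bound does not involve the number of schools or the number of applicants who list a given school.

Some condition that stops the chains is necessary. Suppose that there are $n/2$ schools of capacity one, and that each applicant lists all of them or none, with equal probability. The number of assigned applicants is then $\min\{\operatorname{Bin}(n,1/2),n/2\}$, which has a non-Gaussian limit.

The same limit arises from a single school of capacity $n/2$. One might expect that only such very large schools cause trouble. In fact, the range $q=n^{o(1)}$ cannot be extended to any power of $n$.

THEOREM 2.5. *For every $\varepsilon>0$, there is a sequence of markets and statistics, with $n\to\infty$, i.i.d. lists of exit rate $1/2$ and $q\le n^\varepsilon$, such that $\sigma^2\asymp n$ and $\liminf\kappa(W)>0$.*

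Finally, here is a lower bound on the variance of the size of the matching. By (F2), this statistic is the same for all stable matchings.

PROPOSITION 2.6. *Suppose that $\mathbb P(X_j=\varnothing)\ge\delta$ for every $j$. Let $N$ be the number of assigned applicants, and let $R$ be the number assigned to schools that reject nobody. Then $\operatorname{Var}(N)\ge\delta(\mathbb ER)^2/n$.*

**3. Examples.** In all the examples, we center at the exact mean. We do not compare this mean with its continuum approximation, and we do not claim that the rates are optimal.

3.1. *School choice with logit demand.* Applicant $i$ has utility $u_{iw}+\varepsilon_{iw}$ for school $w$ and utility $\varepsilon_{i0}$ for his outside option, where the $\varepsilon$'s are i.i.d. standard Gumbel variables. He lists the schools that he prefers to his outside option, possibly subject to a fixed limit on the length of the list. His systematic utilities $(u_{iw})_w$ and his scores may have any joint law. We assume that they are independent of the $\varepsilon$'s and of the data of the other applicants. This allows for random coefficients, neighborhood priorities, test scores and lotteries.

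PROPOSITION 3.1. *If $\sum_we^{u_{iw}}\le B$ almost surely for each $i$, then Theorem 2.4 applies with $\delta=1/(1+B)$.*

PROOF. Condition on the systematic utilities and the scores. The variables $e^{-u_{iw}-\varepsilon_{iw}}$ and $e^{-\varepsilon_{i0}}$ are independent exponential clocks with rates $e^{u_{iw}}$ and $1$. Whichever clocks have already rung, the clock of the outside option rings next with probability at least $1/(1+B)$. This lower bound persists when the conditioning is removed. □

3.2. *Short lists and lotteries.* In much of the literature on large markets, the lists have a fixed length [12, 14], so that there is no positive exit rate. Independent lotteries at the schools can take its place.

PROPOSITION 3.2. *Suppose that the applicants independently choose sequences of at most $k$ schools, with arbitrary laws. Suppose that all scores are i.i.d. uniform on $[0,1]$, independently of these choices. Then the market has $A$-short chains with $A=4k(q+1)^k$. In particular, Theorem 2.2 applies if the applicants have a common law and a common function $g_i$.*

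PROOF. Condition on the sequences of schools. At each proposal, reveal only its rank among the proposals that the school has received so far. If $w$ has received $r$ earlier proposals, this rank is conditionally uniform on $\{1,\dots,r+1\}$. The proposal therefore displaces another applicant with probability $0$ if $r<q_w$, and with probability $q_w/(r+1)\le q/(q+1)$ otherwise.

A chain cannot continue after $k$ consecutive proposals that displace nobody. So, for integers $t\ge0$,
$$\mathbb P(\ell_j(X)>kt)\le(1-(q+1)^{-k})^t.$$
Thus, $\ell_j(X)$ is stochastically dominated by $k+k(q+1)^kE$, with $E$ standard exponential, and the claim follows. □

3.3. *The Dagsvik–Menzel marriage market.* There are $n$ men and $n$ women. Man $i$ has utility $u_{iw}+\varepsilon_{iw}$ for woman $w$, and she has utility $v_{iw}+\varepsilon'_{iw}$ for him. Each person's utility for staying single is $\frac12\log n$ plus a further shock. All shocks are i.i.d. standard Gumbel variables. The numbers $u_{iw},v_{iw}\in[-B,B]$ are arbitrary.

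This is a standard econometric model of matching without transfers. Its limiting matching frequencies were derived by Dagsvik [7], and Menzel [15] proved convergence to them. Here, a man finds about $\sqrt n$ women acceptable, so Theorem 2.4 gives nothing directly.

PROPOSITION 3.3. *Fix $B$. Let $W=\sum_ig_i(\mu(i))$, where $|g_i|\le1$ and $\mu$ is any measurable selection of a stable matching. Let $\sigma_n^2$ be the variance of this statistic for the man-optimal matching. Then $\sigma_n^2=O(n)$ and*
$$\mathcal W\Bigl(\frac{W-\mathbb EW}{\sqrt n},\,N(0,\sigma_n^2/n)\Bigr)\to0.$$
*If $W$ is the number of marriages, then $\sigma_n^2\asymp n$.*

PROOF. Constants in this proof may depend on $B$. Apply the map $z\mapsto\sqrt n\,e^{-z}$ to all utilities, so that smaller values are better. The utilities of the pair $(i,w)$ become exponential variables $E_{iw}$ and $F_{iw}$, with rates $a_{iw}=e^{u_{iw}}/\sqrt n$ and $b_{iw}=e^{v_{iw}}/\sqrt n$. The outside options become standard exponential variables $E_{i0}$ and $T_w$. Put $\rho=e^{2B}$.

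Let $t=(t_w)$ be a deterministic vector of thresholds, with average $\bar t$. The *$t$-list* of man $i$ consists of the women with $E_{iw}<E_{i0}$ and $F_{iw}<t_w$, in the order of $E_{iw}$, with scores $-F_{iw}$.

Reveal his clocks in increasing order, revealing $F_{iw}$ when $E_{iw}$ rings. At any stage, Jensen's inequality shows that the list has no further entry with conditional probability at least
$$\mathbb E\Bigl(1+\sum_wa_{iw}\mathbb I\{F_{iw}<t_w\}\Bigr)^{-1}\ge\frac1{1+\rho\bar t}.\tag{3}$$
Also, the next entry is a given woman $w$ with conditional probability at most $a_{iw}b_{iw}t_w\le\rho t_w/n$. Given $T=(T_w)$, our market is the one with $T$-lists. Let $W_0$ be the statistic of its man-optimal matching and put $U=(W_0-\mathbb EW_0)/\sqrt n$.

We first bound the moments of $U$. Removing a man changes $W_0$ by at most a constant times the length of his chain. Removing a woman is equivalent to adding an applicant who lists only her and has the top score, so her removal is also controlled by a chain. By (3) and the argument of Section 4.2, given $T$, these chain lengths have geometric tails on the scale $1+\rho\bar T$. They are therefore bounded in $L^4$. So are the martingale differences of $W_0$ when we reveal, one at a time, the $T_w$ and the rows $(E_{i\cdot},F_{i\cdot})$. Burkholder's inequality [5] gives $\mathbb EU^4\le C$.

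Next, we show that the selection is immaterial, by the argument of [12, 13]. Suppose that $w$ has a stable partner other than her man-optimal partner. By (F1), she prefers him. Add an applicant who lists only $w$ and ranks just above her man-optimal partner. The other matching remains stable, with the new applicant unassigned. By (F2), the chain of the new applicant must return to $w$. Given $T$, this has probability at most $(1+\rho\bar T)\rho T_w/n$. Summing over $w$ gives $\mathbb E|W-W_0|\le C$.

We now prove that $U$ is asymptotically normal. Fix $m$, and let $T^1=T,T^2,\dots,T^m$ be i.i.d. vectors, independent of all the other variables. Let $\mathcal P$ be generated by the unordered sets $\{T_w^1,\dots,T_w^m\}$. Let $G$ and $G_{\mathcal P}$ be the distribution function of $U$ and its conditional distribution function given $\mathcal P$. If $\Psi_u(T)=\mathbb P(U\le u\mid T)$, then, by symmetry,
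$$G_{\mathcal P}(u)=\mathbb E\Bigl(\frac1m\sum_{r=1}^m\Psi_u(T^r)\Bigm|\mathcal P\Bigr).$$
So $\operatorname{Var}(G_{\mathcal P}(u))\le G(u)(1-G(u))/m$, and the fourth moment bound yields
$$\mathbb E\,\mathcal W(G_{\mathcal P},G)\le m^{-1/2}\int\sqrt{G(1-G)}\,du\le Cm^{-1/2}.\tag{4}$$

Condition on $\mathcal P$ and put $t_w=\max_rT_w^r$. The $T_w$ are now independent, and each is uniform on $m$ values. Give the men their $t$-lists. For each $w$, add an auxiliary applicant whose list is empty if $T_w=t_w$, and is the single entry $(w,-T_w)$ otherwise. Letting the auxiliary applicants propose first, we see that deferred acceptance gives the men their original man-optimal partners.

If $\bar t\le2m$, these $2n$ independent lists have exit rate $1/(1+2\rho m)$. This event has probability at least $1/2$. On it, Theorem 2.4 and (2) show that $G_{\mathcal P}$ is within distance $o(1)$ of a possibly degenerate normal law, uniformly as $n\to\infty$. By (4), $G$ is within distance $Cm^{-1/2}+o(1)$ of such a law. Since $m$ is arbitrary, every subsequential limit of $U$ is normal. The fourth moment bound identifies its mean and variance and gives convergence in $\mathcal W$.

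Finally, fix a pair $(i,w)$ and condition on values $E_{i0},T_w\in[1,2]$. The pair is mutually acceptable with probability at least $c/n$. Independently, each of the other $2n-2$ pairs containing $i$ or $w$ is mutually acceptable with probability at most $2\rho/n$. For large $n$, the graph of mutually acceptable pairs thus has at least $cn$ isolated edges on average, and so $\mathbb ER\ge cn$. Applying Proposition 2.6 given $T$, and then the Cauchy–Schwarz inequality, we get
$$\operatorname{Var}(N)\ge\frac{(\mathbb ER)^2}{n\,\mathbb E(1+\rho\bar T)}\ge cn.\qquad\square$$

**4. Proofs of the main results.**

4.1. *Proof of Theorem 2.2.* Throughout this subsection, $C$ denotes a universal constant. Let $\mathcal F_j=\sigma(X_1,\dots,X_j)$ and $D_j(x)=f(x)-f(x^{-j})$. Since $f(X^{-j})$ does not depend on $X_j$, the martingale differences of $W$ are
$$\xi_j=\mathbb E(D_j(X)\mid\mathcal F_j)-\mathbb E(D_j(X)\mid\mathcal F_{j-1}).$$
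Put $V=\sum_j\mathbb E(\xi_j^2\mid\mathcal F_{j-1})$. The inequality of Heyde and Brown [11] states that
$$\kappa(W)\le C\Bigl(\frac{\sum_j\mathbb E\xi_j^4+\operatorname{Var}(V)}{\sigma^4}\Bigr)^{1/5}.\tag{5}$$
By (1) and Definition 2.1, we have $\sigma^2\le CA^2n$ and $\sum_j\mathbb E\xi_j^4\le CA^4n$. It remains to bound $\operatorname{Var}(V)$. For this, we use the Efron–Stein inequality and count pairs of interacting coordinates, a technique of Chatterjee ([6], Section 4.2).

Let $\eta=c_0/\log(2qA)$, where $c_0\le\log2$ is a small universal constant, and let $\gamma=\eta/(20A)$. If $\eta\log n<A$, then $n^{-\gamma}$ is bounded below and the theorem is trivial. So, assume that $\eta\log n\ge A$, and put
$$L=\lfloor\eta\log n\rfloor,\qquad\Lambda=\lceil80A\log n\rceil,\qquad K=\binom{L(q+1)+\Lambda}{L}.$$
Both $A$ and $L$ lie between $1$ and $\log n$, and $\Lambda/L\le162A/\eta$. If $c_0$ is small enough, then
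$$\log K\le\eta\log n\cdot\log\bigl(e(q+1+162A/\eta)\bigr)\le\tfrac1{16}\log n.\tag{6}$$

Let $x$ be a market with $x_j=\varnothing$, and let $y$ be a list. We say that $(j,y)$ *reaches $w$ in $x$* if, when $j$ enters $x$ with the list $y$, one of the first $L$ proposals of his chain is accepted by $w$.

For any market $x$, let $S_i(x)$ be the set of schools that receive a proposal in the chain of $i$ in $x$. Thus, $|S_i(x)|\le\ell_i(x)$. Define
$$\bar D_j(x)=D_j(x)\,\mathbb I\{\ell_j(x)\le L\}.$$
The first two lemmas are deterministic.

LEMMA 4.1. *Let $i\ne j$. If $(j,x_j)$ reaches no school of $S_i(x^{-j})$ in $x^{-\{i,j\}}$, then $\bar D_j(x)=\bar D_j(x^{-i})$.*

PROOF. Write $S=S_i(x^{-j})$. Run the chain of $j$ twice, first from the final state of $x^{-\{i,j\}}$ and then from that of $x^{-j}$. The two starting states agree at schools outside $S$. At a school in $S$, every proposal received in the first state has also been received in the second.

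We claim that the first $L$ proposals of the two runs coincide and have the same results. Suppose this holds before a given proposal. If it is made to a school outside $S$, that school is in the same state in both runs. If it is made to a school in $S$, it is rejected at once in the first run, by hypothesis, and hence also in the second. In either case, the same applicant, if any, is rejected from the same school. His next entry is the same in both runs, and the claim follows by induction.

Consequently, either both chains are longer than $L$, or they are identical. In the latter case, the same applicants move between the same places, and $f$ changes by the same amount. □

The next lemma is the heart of the argument. A school may receive very many proposals, but a chain can be traced backward through proposals of small rank.

LEMMA 4.2. *Let $x$ be a market with $m$ applicants. For a school $w$, let $Q_w(x)$ be the set of $j$ for which there is a set $J\ni j$ such that*
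$$|P(x)|-|P(x^{-J})|\le\Lambda\quad\text{and}\quad(j,x_j)\text{ reaches }w\text{ in }x^{-J}.$$
*Then $|Q_w(x)|\le K$, and $Q_w(x)$ is nonempty for at most $m$ schools.*

PROOF. Fix such $j$ and $J$, and consider the chain that results when $j$ enters $x^{-J}$. By (F1), its proposals belong to $P(x)\setminus P(x^{-J})$. In particular, $w$ receives a proposal in $x$ and so holds an applicant at the end. This proves the second claim.

By the *rank* of a proposal to a school $v$, we mean its rank among all proposals to $v$ in $P(x)$. Let $\lambda_v$ be the number of proposals to $v$ in $P(x)\setminus P(x^{-J})$, so that $\sum_v\lambda_v\le\Lambda$. If a proposal of the chain is accepted by $v$, fewer than $q$ proposals to $v$ in $P(x^{-J})$ are better. Its rank is therefore at most $q+\lambda_v$.

We now walk backward along the chain and record a sequence of numbers. Start at the first proposal of the chain that is accepted by $w$, and record its rank. Suppose that we are at the proposal that applicant $a$ makes with his $t$th entry.

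If $t=1$, stop. In this case $a=j$, because every other applicant in the chain used his first entry before $j$ entered.

If $t>1$, let $v$ be the school in the $(t-1)$th entry of $a$. The preceding proposal of the chain caused $v$ to reject $a$, and there are two cases.

(i) That proposal was made by $a$ and was not accepted. Move to it and record $0$.

(ii) That proposal was accepted by $v$. Move to the *first* proposal of the chain that is accepted by $v$, and record its rank.

Every move goes strictly backward, so at most $L$ numbers are recorded. Pad the sequence with zeros to length $L$. Each recorded rank belongs to the first accepted proposal at its school, so these schools are distinct. Hence, the sum of the sequence is at most $Lq+\Lambda$. There are exactly $K$ sequences of $L$ nonnegative integers with this property.

Given $x$ and $w$, the sequence determines the walk, without any knowledge of $J$. It therefore determines $j$. □

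For a market $x$ with $x_j=\varnothing$, let $p_{j,w}(x)$ be the probability that $(j,X_j)$ reaches $w$ in $x$. In case (a), define
$$h_w(x)=\sum_{j:\,x_j=\varnothing}p_{j,w}(x),\qquad H=\max_wh_w(X).$$
In case (b), define $H=n\max_wp_{n,w}(X^{-\{n-1,n\}})$.

LEMMA 4.3. *We have $\mathbb EH^4\le CnK^4$.*

PROOF. Let $Z=X$ in case (a), and let $Z=(X_1,\dots,X_{n+2})$ in case (b). Let $J$ range over ordered quadruples of distinct applicants of $Z$. Let $E_{J,w}$ be the event that, for each $j\in J$ separately, $(j,Z_j)$ reaches $w$ in $Z^{-J}$. Put
$$\Sigma=\sum_w\sum_J\mathbb P(E_{J,w}).$$

We first show that $\mathbb EH^4\le C(1+\Sigma)$. In case (b), exchangeability and conditional independence give
$$\mathbb P(E_{J,w})=\mathbb E\,p_{n,w}(X^{-\{n-1,n\}})^4,$$
and there are at least $n^4$ quadruples. In case (a), independence gives
$$\mathbb E\prod_{j\in J}\mathbb I\{X_j=\varnothing\}\,p_{j,w}(X)\le\mathbb P(E_{J,w}).$$
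If $h_w=h_w(X)\ge6$, the sum over $J$ of the products on the left is at least $h_w(h_w-1)(h_w-2)(h_w-3)\ge h_w^4/16$. Thus, $\mathbb EH^4\le6^4+16\Sigma$.

For a given $J$, at most $L$ of the events $E_{J,w}$ occur. By Lemma 4.2,
$$\Sigma\le(n+2)K^4+L\sum_J\mathbb P\bigl(|P(Z)|-|P(Z^{-J})|>\Lambda\bigr).$$
The difference on the right is a sum of four chain lengths $\ell_j(Z^{-I})$, with $|I|\le3$.

In case (a), $Z^{-I}$ has the law of $X$ conditioned on an event of probability at least $A^{-3}$. Also, $\mathbb E\exp(\ell_j(X)/A)\le2n$. Therefore,
$$\mathbb P(\ell_j(Z^{-I})>\Lambda/4)\le2nA^3e^{-\Lambda/(4A)}\le2n^{-16}.$$
In case (b), the same bound follows directly from the hypothesis. Summing over $J$ completes the proof. □

Define $\bar\xi_j$ and $\bar V$ in the same way as $\xi_j$ and $V$, with $\bar D_j$ in place of $D_j$.

LEMMA 4.4. *We have $\operatorname{Var}(\bar V)\le Cn^{7/4}$.*

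PROOF. Put
$$a_j(x_1,\dots,x_j)=\mathbb E\bar D_j(x_1,\dots,x_j,X_{j+1},\dots,X_n)$$
and $v_j(x)=\operatorname{Var}(a_j(x_1,\dots,x_{j-1},X_j))$. Then $\bar V=\sum_jv_j(X)$. Since $v_j$ depends only on the first $j-1$ lists, the Efron–Stein inequality [8, 18] gives
$$\operatorname{Var}(\bar V)\le\sum_{i<n}\mathbb E\Bigl(\sum_{j>i}|v_j(X)-v_j(X^{-i})|\Bigr)^2.\tag{7}$$

Fix $i<j$. For a market with $x_j=\varnothing$, put
$$\beta_{ij}(x)=\sum_{w\in S_i(x)}p_{j,w}(x^{-i}).$$
By (1), $|\bar D_j|\le4L$. If two random variables are bounded by $4L$, their variances differ by at most $16L$ times their $L^1$ distance. Combining this with Lemma 4.1 and a union bound, we get
$$\begin{aligned}|v_j(X)-v_j(X^{-i})|&\le128L^2\,\mathbb P\bigl(\bar D_j(X)\ne\bar D_j(X^{-i})\mid\mathcal F_{j-1}\bigr)\\&\le128L^2\,\mathbb E\bigl(\beta_{ij}(X^{-j})\mid\mathcal F_{j-1}\bigr).\end{aligned}$$

The market $X^{-j}$ varies with $j$, and we now replace it by a common market. In case (a), put $Y_j=A\,\mathbb I\{X_j=\varnothing\}\beta_{ij}(X)$. In case (b), put $Y_j=\beta_{in}(X^{-n})$. In both cases,
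$$\mathbb E(\beta_{ij}(X^{-j})\mid\mathcal F_{j-1})\le\mathbb E(Y_j\mid\mathcal F_{j-1}).$$
In case (a), this holds because $X_j$ is independent of the other lists. In case (b), it holds because $X_j,\dots,X_n$ are exchangeable given $\mathcal F_{j-1}$.

Let $M_r=\sum_{i<j\le r}\mathbb E(Y_j\mid\mathcal F_{j-1})$. Since $M_j$ is nondecreasing and $\mathcal F_{j-1}$-measurable,
$$\mathbb EM_n^2\le2\sum_{j>i}\mathbb E(M_jY_j)\le2\,\mathbb E\Bigl(M_n\sum_{j>i}Y_j\Bigr).$$
Hence, $\mathbb EM_n^2\le4\mathbb E(\sum_{j>i}Y_j)^2$, which is a case of the Burkholder–Davis–Gundy convexity inequality (see [5]).

In case (a),
$$\sum_{j>i}Y_j\le A\,\ell_i(X)\max_wh_w(X^{-i}).$$
Conditioning on $X_i=\varnothing$ shows that the maximum has fourth moment at most $A\,\mathbb EH^4$. In case (b), the sum is at most $\ell_i(X^{-n})$ times a variable with the law of $H$. In either case, the Cauchy–Schwarz inequality and Definition 2.1 turn (7) into
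$$\operatorname{Var}(\bar V)\le CL^4A^5n\,(\mathbb EH^4)^{1/2}.$$
By Lemma 4.3 and (6), this is at most $C(\log n)^9n^{13/8}\le Cn^{7/4}$. □

PROOF OF THEOREM 2.2. For all $\ell\ge0$, we have
$$\ell^4\le CA^4e^{\ell/A}\quad\text{and}\quad\ell^4\,\mathbb I\{\ell>L\}\le CA^4e^{-L/(2A)}e^{\ell/A}.$$
By (1) and the inequalities of Minkowski, Jensen and Hölder,
$$\begin{aligned}\|V-\bar V\|_2&\le\sum_j\|\xi_j-\bar\xi_j\|_4\,\|\xi_j+\bar\xi_j\|_4\\&\le CA^2e^{-L/(8A)}\sum_j\bigl(\mathbb Ee^{\ell_j(X)/A}\bigr)^{1/2}\le CA^2ne^{-L/(8A)}.\end{aligned}$$
Together with Lemma 4.4, this gives $\operatorname{Var}(V)\le CA^4n^{2-\eta/(4A)}$. Substituting in (5) proves the theorem. □

4.2. *Proofs of Theorem 2.4 and Proposition 2.6.* The first proof uses the principle of deferred decisions, as in [12, 13].

PROOF OF THEOREM 2.4. Run the algorithm for $X^{-j}$ and then run the chain of $j$. Ask an applicant for his next entry only when he is not held. Given the answers so far, the lists are independent, and each is conditioned only on its own revealed part. So each question is answered by "no further entry" with conditional probability at least $\delta$.

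Every proposal in the chain requires a new question, and this answer ends the chain. Therefore, $\mathbb P(\ell_j(X)\ge t)\le(1-\delta)^t$ for integers $t\ge1$, which gives $\mathbb E\exp(\delta\ell_j(X)/2)\le2$. The case $r=0$ of Definition 2.3 gives $\mathbb P(X_j=\varnothing)\ge\delta$. □

PROOF OF PROPOSITION 2.6. A chain never reduces the number of applicants held, so $N(x)\ge N(x^{-j})$. Suppose that $j$ is assigned to a school that rejects nobody. Then nobody prefers that school to his own assignment, and removing $j$ from $\mu_x$ gives a stable matching of $x^{-j}$. By (F2), $N(x)-N(x^{-j})=1$.

Thus, the numbers $\pi_j=\mathbb EN-\mathbb E(N\mid X_j=\varnothing)$ have sum at least $\mathbb ER$. By orthogonality,
$$\operatorname{Var}(N)\ge\sum_j\operatorname{Var}(\mathbb E(N\mid X_j))\ge\delta\sum_j\pi_j^2\ge\delta(\mathbb ER)^2/n.\qquad\square$$

4.3. *Proof of Theorem 2.5.* We arrange the schools in tiers, each with about as many seats as it expects proposals. Every tier reduces the number of applicants by a factor of order $\sqrt q$, but passes on a fixed fraction of the fluctuation. After boundedly many tiers, the fluctuation dominates.

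Fix $m\ge2$ with $2/(2m+1)\le\varepsilon$. Constants may now depend on $m$. For an integer $b\to\infty$, put $n=b^{2m+1}$ and $q=b^2$. For $0\le r\le m$, tier $r$ consists of $s_r$ schools of capacity $q$.

Each applicant goes through the tiers in order. Before each tier, he ends his list with probability $1/2$. Otherwise, he adds a uniformly chosen school of that tier, with an independent uniform score. These lists are i.i.d. with exit rate $1/2$.

Let $Y_r$ be the number of proposals to tier $r$, and let $Z_r$ be the number that it rejects. Then $Y_0\sim\operatorname{Bin}(n,1/2)$ and, given $Z_r$, $Y_{r+1}\sim\operatorname{Bin}(Z_r,1/2)$. The law of $Y_r$ depends only on the earlier tiers, so we may define $s_r=\lceil\mathbb EY_r/q\rceil$ recursively. Our statistic is $W=Z_m$, the number of unassigned applicants whose lists have $m+1$ entries.

A chain makes at most one proposal to each tier, so changing one list changes $Y_r$ by at most one. Hence, $U_r=(Y_r-\mathbb EY_r)/\sqrt n$ is bounded in $L^4$. We claim that, for large $b$,
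$$\mathbb EY_r\asymp nb^{-r}\quad\text{and}\quad\operatorname{Var}(U_r)\ge c,\qquad0\le r\le m.\tag{8}$$
This is clear for $r=0$. Assume it for some $r<m$, so that $s_r\ge cb^m$. Put
$$\psi(y)=\mathbb E(Z_r\mid Y_r=y)=s_r\,\mathbb E(\operatorname{Bin}(y,1/s_r)-q)_+.$$
Then
$$\psi(y+1)-\psi(y)=\mathbb P(\operatorname{Bin}(y,1/s_r)\ge q)\in[0,1].$$
Fix $M$, and suppose that $|y-\mathbb EY_r|\le M\sqrt n$. The binomial variable then has mean $q+O(b^{1/2})$ and standard deviation $(1+o(1))b$. By the central limit theorem, the increments of $\psi$ tend to $1/2$ and $\psi(y)\asymp s_rb\asymp nb^{-r-1}$, uniformly in this range.

Since $U_r$ is bounded in $L^4$, it follows that
$$\psi(Y_r)=\psi(\lfloor\mathbb EY_r\rfloor)+\tfrac12\sqrt n\,U_r+o(\sqrt n)\quad\text{in }L^2.$$
Now, $\mathbb E(Y_{r+1}\mid Y_r)=\psi(Y_r)/2$ and $nb^{-r-1}\ge b^{m+1}\gg\sqrt n$. Therefore, $\mathbb EY_{r+1}\asymp nb^{-r-1}$ and $\operatorname{Var}(U_{r+1})\ge\operatorname{Var}(U_r)/16-o(1)$. This proves (8).

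Let $N_w$ be the number of proposals to a school $w$ of the last tier. By the Cauchy–Schwarz inequality,
$$\mathbb E\bigl(Z_m-(Y_m-qs_m)_+\bigr)^2\le s_m\sum_w\mathbb E(N_w-Y_m/s_m)^2\le s_m\,\mathbb EY_m.$$
The right-hand side is $O(b^{2m})=o(n)$. Also, $|qs_m-\mathbb EY_m|\le q=o(\sqrt n)$. Thus,
$$W/\sqrt n=(U_m)_++o(1)\quad\text{in }L^2.$$
By (8) and the $L^4$ bound, every subsequential limit $U$ of $U_m$ has mean zero and positive variance. Its positive part is nonconstant and nonnegative, so it is not Gaussian. Hence, $\sigma^2\asymp n$ and $\liminf\kappa(W)>0$. □
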